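\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}

\title{A Short Enumeration of Unlabeled Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky, Fusy, Kang and Vigerske showed that the number of unlabeled
outerplanar graphs on $n$ vertices is computable in polynomial time and is
asymptotically $g\,n^{-5/2}\rho^{-n}$, with $\rho^{-1}\approx7.50360$. We give a
short self-contained proof of this result and of its connected and two-connected
versions. Folding a polygon along an axis reduces the symmetric blocks to ordinary
dissections, and one differentiation reduces the unrooted graphs to rooted ones.
We also correct the constant: $g\approx0.00900073$, not $0.00909941$.\\
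\begin{small}\textit{Keywords:} unlabeled outerplanar graphs, dissections,
Burnside's lemma, asymptotic enumeration\end{small}
\end{abstract}

\section{Introduction and results}

To count graphs up to isomorphism one has to control their symmetries. For
tree-like classes this is usually done by computing cycle index sums, removing the
root, and expanding the resulting series at its dominant singularity. Bodirsky,
Fusy, Kang and Vigerske~\cite{BFKV} carried out this programme for
\emph{outerplanar graphs}, the graphs that have a plane drawing with all vertices
on the outer face. In this paper we obtain their exact and asymptotic enumeration
by a much shorter route.

We begin with the earlier work. Two-connected outerplanar graphs are dissections
of polygons, which Read~\cite{Read} counted up to symmetry. Burnside's lemma was
applied directly to triangulations by Moon and Moser~\cite{MM}, and to dissections
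with a given number of diagonals by Bowman and Regev~\cite{BR}, for whom the
reflections lead to multiple convolution sums. The proof in~\cite{BFKV} refines
Read's result to cycle index sums, using seven auxiliary classes of rooted
dissections and a cycle index version of the dissimilarity theorem. It then
integrates the cycle index sum of the rooted connected graphs, and checks that the
first singular term of the outcome cancels while the next one does not.

Three general methods for removing the root have appeared since: cycle
pointing~\cite{CP}, the theory of subcritical classes of Drmota, Fusy, Kang, Kraus
and Ru\'e~\cite{DFKKR}, and Stufler's probabilistic analysis of the fixed points
of symmetries~\cite{Stufler}. To apply any of them to outerplanar graphs, one needs
the method itself and must still supply the symmetries of the dissections and the
singular behaviour of the rooted series.

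\paragraph*{Contributions.}
Let $d_n$, $c_n$ and $g_n$ count the unlabeled two-connected, connected and
arbitrary outerplanar graphs on $n$ vertices. A single edge is regarded as
two-connected. We prove Theorems~1.1 and~1.2 of~\cite{BFKV} in the following form.

\begin{thm}\label{thm:exact}
There is a polynomial-time algorithm that computes $d_n$, $c_n$ and $g_n$.
\end{thm}

\begin{thm}\label{thm:main}
Up to factors $1+O(1/n)$, the numbers $d_n$, $c_n$ and $g_n$ equal
\[
d\,n^{-5/2}\delta^{-n},\qquad c\,n^{-5/2}\rho^{-n},\qquad g\,n^{-5/2}\rho^{-n},
\]
respectively, where $\delta^{-1}=3+2\sqrt2$, $\rho^{-1}\approx7.50360$,
$d\approx0.00596026$, $c\approx0.00760470$ and $g\approx0.00900073$.
(Exact expressions are given in Theorems~\ref{thm:d}, \ref{thm:c}
and~\ref{thm:g}.)
\end{thm}

The value of $c$ differs from that of~\cite{BFKV} by one unit in the last digit.
The value $g\approx0.00909941$ stated there is incorrect, as we show in
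Section~\ref{sec:num}.

Our proof keeps the block decomposition and the transfer theorem. Its brevity
comes from two observations.
\begin{enumerate}
\item[(1)] A reflection with $\ell$ cycles on the vertices of a polygon fixes
exactly as many dissections as the $(\ell+1)$-gon has. With this, one application
of Burnside's lemma counts the blocks, and no auxiliary class is needed.
\item[(2)] If $C(x)$ and $R(x)$ count the unrooted and the rooted connected
graphs, then $xC'(x)$ is a quadratic polynomial in $R(x)$ whose coefficients are
analytic beyond $\rho$. The exponent $-5/2$ and the constants then follow from the
first singular term of $R$ alone.
\end{enumerate}
Several ingredients are borrowed. Collapsing half of a symmetric polygon to one
vertex, as we do for~(1), is a device also used for cluster algebras of types B and
C~\cite{Ciliberti}. Rotations are treated through the central face, as
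in~\cite{BR}. Equation~\eqref{eq:C} is the block form of Otter's
formula~\cite{Otter,BLL}. The idea of working with $xC'(x)$ comes from cycle
pointing~\cite{CP}, although we need none of that theory. Lemma~\ref{lem:R}
combines the usual argument for implicit functions~\cite[Sec.~VII.4]{FS} with a
derivative bound from~\cite{BFKV}. All these steps are proved below.

\paragraph*{Outline.}
Section~\ref{sec:pre} lists the textbook facts that we use.
Section~\ref{sec:exact} derives the generating functions and proves
Theorem~\ref{thm:exact}. Section~\ref{sec:asy} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Counting orbits}
Let $\mathcal Y$ be a class of objects of positive size, with ordinary generating
function $Y(x)$. Let a finite group $\Gamma$ act on finite sets $\mathcal S$ and
$V$, and let $\fix(\sigma)$ be the number of elements of $\mathcal S$ fixed by
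$\sigma$. By Burnside's lemma, the orbits of $\Gamma$ on
$\mathcal S\times\mathcal Y^V$, counted by the total size of the objects, have the
generating function
\begin{equation}\label{eq:burnside}
\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\fix(\sigma)
\prod_{z\text{ cycle of }\sigma\text{ on }V}Y\bigl(x^{|z|}\bigr).
\end{equation}
Multisets of objects from $\mathcal Y$ are counted by
$\exp\sum_{k\ge1}Y(x^k)/k$. See~\cite{HP} for both formulas.

\subsection{Dissections}
A \emph{dissection} of the regular $m$-gon consists of its sides and a set of
non-crossing diagonals. The $2$-gon has one dissection, a single edge. A graph is
outerplanar if and only if its blocks are dissections, and a dissection with
$m\ge3$ has a unique Hamiltonian cycle~\cite{Syslo}. Hence the unlabeled blocks on
$m$ vertices are the orbits of dissections under the dihedral group of order $2m$.
For $m=2$ this is the group of the four plane symmetries of a segment. Moreover,
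every outerplanar graph can be drawn with its vertices on a circle and its edges as
non-crossing chords~\cite{BK}.

Let $p_\ell$ count the dissections of the $(\ell+1)$-gon, and put
$P(y)=\sum_{\ell\ge1}p_\ell y^\ell$. Call one side the \emph{base}, so that $y$
marks the other sides. Removing the face at the base leaves a sequence of at least
two dissections. Thus $P=y+P^2/(1-P)$, that is,
\begin{equation}\label{eq:P}
P(y)=\tfrac14\Bigl(1+y-\sqrt{1-6y+y^2}\Bigr)=y+y^2+3y^3+11y^4+\cdots.
\end{equation}
The radius of convergence is $\delta=3-2\sqrt2$. We have $P(\delta)<1$, and
$P'(y)\to\infty$ as $y\to\delta^-$.

\subsection{Transfer}
We say that a power series $f(x)$ is of \emph{square-root type} at $a>0$ if it
converges for $|x|<a$, continues analytically across every point $x\ne a$ of the
circle $|x|=a$, and near $a$ equals a convergent series $f_0+f_1X+f_2X^2+\cdots$ in
$X=\sqrt{1-x/a}$. We call $f_1$ its \emph{linear coefficient}. The transfer
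theorem~\cite[Thms.~VI.1 and~VI.3]{FS} then gives
\begin{equation}\label{eq:transfer}
[x^n]f(x)=\Bigl(-\frac{f_1}{2\sqrt\pi}+O(1/n)\Bigr)\,n^{-3/2}a^{-n}.
\end{equation}
Sums, products and exponentials of such series are again of square-root type. So is
a series with radius of convergence larger than $a$, and its linear coefficient is
$0$ because $x=a(1-X^2)$. We also use Pringsheim's theorem~\cite[Thm.~IV.6]{FS}: a
series with non-negative coefficients and radius of convergence $a<\infty$ is
singular at $a$.

\section{Exact enumeration}\label{sec:exact}

\subsection{Dissections up to symmetry}
The identity fixes all $p_{m-1}$ dissections of the $m$-gon. The other symmetries
are almost as easy.

\begin{lem}[symmetric dissections]\label{lem:fix}
Let $\sigma$ be a symmetry of the regular $m$-gon with $\ell$ cycles on the
vertices.
\begin{enumerate}
\item[(1)] If $\sigma$ is a reflection, it fixes $p_\ell$ dissections.
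\item[(2)] If $\sigma$ is a rotation of order $k\ge2$, it fixes
$\ell\,[y^\ell]\log\frac1{1-P(y)}$ dissections.
\end{enumerate}
\end{lem}

\begin{proof}
For $m=2$ both formulas give $1$, so let $m\ge3$.

(1) Draw the axis vertically. Let $v_1,\dots,v_\ell$ be the vertices on it or to
its left, from top to bottom, and let $v_i'$ be the mirror image of $v_i$. A
diagonal with ends strictly on opposite sides of the axis meets its mirror image on
the axis, so in a fixed dissection it is its own mirror image. The fixed
dissections therefore correspond, by adding mirror images, to the non-crossing sets
of diagonals of the forms
\[
v_iv_j\quad(j\ge i+2)\qquad\text{and}\qquad v_hv_h'\quad(1<h<\ell).
\]
Replace the right half of the polygon by one new vertex $*$, and replace $v_hv_h'$
by $v_h*$. The listed diagonals become exactly the diagonals of the
$(\ell+1)$-gon $v_1\cdots v_\ell\,*$. Crossings are unchanged, since each of
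$v_hv_h'$ and $v_h*$ crosses $v_iv_j$ precisely when $i<h<j$.

(2) In a fixed dissection, consider the face that contains the centre. A diagonal
through the centre, which can occur only for $k=2$, is regarded as a face with two
sides. The corners of the central face form $j\ge1$ cycles of $\sigma$; mark one of
these cycles. Every such marked dissection arises exactly once as follows. Choose
one of the $\ell$ cycles of $\sigma$. Cover the $\ell$ sides between two consecutive
vertices of this cycle by a sequence of $j$ dissections, whose bases become sides
of the central face, and repeat this pattern by $\sigma$. Hence there are
$\frac\ell j[y^\ell]P(y)^j$ fixed dissections with the given $j$. Now sum over $j$.
\end{proof}

A dissection is \emph{decorated} by attaching an object of $\mathcal Y$ to each
vertex. In a decorated \emph{rooted} dissection one vertex is distinguished and
receives no object. The size is the total size of the objects. Define
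\[
u(x)=Y(x^2),\qquad q(x)=\frac12\sum_{\ell\ge2}p_\ell\,u(x)^{\ell-2},\qquad
w(x)=\frac{u(x)}4+\sum_{k\ge2}\frac{\varphi(k)}{2k}\log\frac1{1-P(Y(x^k))},
\]
where $\varphi$ is Euler's function, and
\begin{equation}\label{eq:F}
F(x,y)=\frac12\int_0^yP(t)\,dt+\frac12\,q(x)\bigl(y+u(x)\bigr)^2+w(x).
\end{equation}
All these series have non-negative coefficients. The subscripts $x$ and $y$ will
denote partial derivatives.

\begin{lem}[decorated dissections]\label{lem:F}
Up to isomorphism, decorated dissections are counted by $F(x,Y(x))$, and decorated
rooted dissections by $F_y(x,Y(x))$.
\end{lem}

\begin{proof}
Write $y=Y(x)$. We apply \eqref{eq:burnside} to the dihedral group of the $m$-gon
and sum over $m\ge2$. The identities contribute
$\sum_m p_{m-1}y^m/(2m)=\frac12\int_0^yP$. The $k\ell$-gon has $\varphi(k)$
rotations of order $k$ in a group of order $2k\ell$, so by Lemma~\ref{lem:fix}(2)
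the rotations contribute the sum over $k$ in $w$. The reflections make up half of
the group. For odd $m$ each fixes one vertex. For even $m$, half of them fix two
vertices and half fix none. By Lemma~\ref{lem:fix}(1) they contribute
\[
\frac14\sum_{\ell\ge2}p_\ell\,y^2u^{\ell-2}
+\frac12\sum_{\ell\ge2}p_\ell\,y\,u^{\ell-1}
+\frac14\sum_{\ell\ge1}p_\ell\,u^\ell
=\frac12\,q\,(y+u)^2+\frac u4 .
\]
In the rooted case the group consists of the identity and the reflection through
the root, and \eqref{eq:burnside} gives
\[
\frac12P(y)+\frac12\sum_{\ell\ge2}p_\ell\bigl(y\,u^{\ell-2}+u^{\ell-1}\bigr)
=\frac12P(y)+q\,(y+u)=F_y(x,y).\qedhere
\]
\end{proof}

\subsection{Connected and general outerplanar graphs}
Let $D$, $C$ and $G$ be the generating functions of $d_n$, $c_n$ and $g_n$, with
$g_0=1$. Taking $Y(x)=x$ in Lemma~\ref{lem:F} gives $D(x)=F(x,x)$.

Let $R(x)=\sum_n r_nx^n=x+x^2+\cdots$ count the unlabeled connected outerplanar
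graphs with a root vertex. Drawn on a circle with the root in a prescribed
position, such a graph is given by a dissection and a set of sides. Hence
\begin{equation}\label{eq:bound}
c_n\le r_n\le2^np_{n-1}\qquad(n\ge2).
\end{equation}
From now on, except when we discuss $D$, the series $u$, $q$, $w$ and $F$ are formed
with $Y=R$. We put
\[
B(x)=F_y(x,R(x)),\qquad A(x)=\sum_{k\ge2}\frac{B(x^k)}k,\qquad
E(x)=\sum_{k\ge2}\frac{C(x^k)}k .
\]

\begin{thm}[block decomposition]\label{thm:blocks}
We have
\begin{align}
R(x)&=x\exp\bigl(B(x)+A(x)\bigr),\label{eq:R}\\
C(x)&=R(x)+F(x,R(x))-R(x)B(x),\label{eq:C}\\
G(x)&=\exp\bigl(C(x)+E(x)\bigr).\label{eq:G}
\end{align}
\end{thm}

\begin{proof}
Deleting the edges of a block from a connected graph leaves one rooted connected
graph at each vertex of the block. So a rooted connected graph consists of its root
and a multiset of decorated rooted dissections, one for each block at the root.
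This gives \eqref{eq:R}. A graph is a multiset of connected graphs, which gives
\eqref{eq:G}.

For the same reason, $F(x,R)$ counts connected graphs with a marked block, and $RB$
counts those with a marked block and a marked vertex in it. Given a connected graph
$H$, let $T$ be the tree whose nodes are the vertices and the blocks of $H$, joined
by incidence. The automorphisms of $H$ preserve the centre of $T$, which is a node
or an edge, and they never exchange a vertex with a block. So they all fix a common
node $z$. Sending each other node to the first edge of its path to $z$ is a
bijection onto the edges of $T$ that commutes with the automorphisms. Hence $T$ has
one more orbit of nodes than of edges. In other words, $H$ is counted exactly once
by $R+F(x,R)-RB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The coefficients of $B+A$ up to order $n$ depend only on $r_1,\dots,r_n$, so
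\eqref{eq:R} yields $r_{n+1}$ from them. By \eqref{eq:bound} these numbers have
$O(n)$ digits. Each such step, and the final evaluation of \eqref{eq:C},
\eqref{eq:G} and $D$, takes polynomial time: it consists of $O(n)$ sums, products,
substitutions, integrals, logarithms and exponentials of series truncated at order
$n$, nested to bounded depth.
\end{proof}

\section{Asymptotic enumeration}\label{sec:asy}

\subsection{Asymptotic estimates}

\begin{thm}[two-connected graphs]\label{thm:d}
We have $d_n=(d+O(1/n))\,n^{-5/2}\delta^{-n}$, where
\[
d=\frac{\delta\sqrt{1-\delta^2}}{16\sqrt\pi}\approx0.00596026 .
\]
\end{thm}

\begin{proof}
For $Y(x)=x$ the series $u$, $q$ and $w$ converge for $|x|<\sqrt\delta$. Since
$\sqrt\delta>1/3$, Equation~\eqref{eq:F} gives $d_n=p_{n-1}/(2n)+O(3^n)$. As
$1-6y+y^2=(1-y/\delta)(1-\delta y)$, the series $P$ is of square-root type at
$\delta$ with linear coefficient $-\frac14\sqrt{1-\delta^2}$. Now apply
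\eqref{eq:transfer}.
\end{proof}

Let $\rho$ be the radius of convergence of $R$, and let $\tau=R(\rho)$.
Equation~\eqref{eq:R} says that $R(x)=\Phi(x,R(x))$, where
\[
\Phi(x,y)=x\exp\Bigl(\tfrac12P(y)+q(x)\bigl(y+u(x)\bigr)+A(x)\Bigr)
\]
has non-negative coefficients.

\begin{lem}[rooted connected graphs]\label{lem:R}
We have $\delta/2\le\rho\le\tau<\delta$ and $\Phi_y(\rho,\tau)=1$. The series $u$,
$q$, $w$, $A$ and $E$ converge in the disc $|x|<\sqrt\rho$, which is larger than
that of $R$. The series $R$ is of square-root type at $\rho$, with linear
coefficient $-\gamma$, where
\[
\gamma=\sqrt{2\rho\,\Phi_x(\rho,\tau)/\Phi_{yy}(\rho,\tau)}>0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:bound}, $\rho\ge\delta/2$. Coefficientwise,
$R\ge xB\ge\frac12xP(R)$. So for $0<x<\rho$ the series $P(R(x))$ converges, which
forces $x\le R(x)\le\delta$. Thus $\rho\le\tau\le\delta<1$, and $B(\rho)$ is
finite. If $S$ is one of $R$, $B$, $C$, then $|S(x^k)|\le S(\rho)|x|^k/\rho$ for
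$|x|<\sqrt\rho$ and $k\ge2$; in particular $|R(x^k)|<\delta$. Hence $u$, $q$, $w$,
$A$ and $E$ converge for $|x|<\sqrt\rho$, and $\Phi$ converges if also
$|y|<\delta$.

For $0<x<\rho$ we have $R'=\Phi_x+\Phi_yR'$ with $\Phi_x>0$. Therefore
\[
1>\Phi_y(x,R(x))\ge\tfrac12R(x)\,P'(R(x)).
\]
Since $P'(y)\to\infty$ as $y\to\delta^-$, it follows that $\tau<\delta$.

Now let $|x_0|=\rho$. The series $R$ is continuous on the closed disc, and $\Phi$
is analytic at $(x_0,R(x_0))$. Unless $\Phi_y=1$ at this point, the implicit
function theorem continues $R$ across $x_0$. By Pringsheim's theorem we conclude
that $\Phi_y(\rho,\tau)=1$. If $x_0\ne\rho$, then $|R(x_0)|<\tau$, because
$r_1,r_2>0$. So $|\Phi_y(x_0,R(x_0))|<\Phi_y(\rho,\tau)=1$, and $R$ continues
across $x_0$.

Finally, as $\Phi_x(\rho,\tau)>0$, the solutions of $y=\Phi(x,y)$ near
$(\rho,\tau)$ form an analytic curve $x=\xi(y)$. Differentiating gives
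$\xi'(\tau)=0$ and $\xi''(\tau)=-\Phi_{yy}/\Phi_x<0$. Hence
$1-\xi(y)/\rho=\eta(y)^2$, where $\eta(y)=(\tau-y)/\gamma+\cdots$ is analytic and
invertible at $\tau$. Thus $\eta(R(x))=\pm X$ with $X=\sqrt{1-x/\rho}$, and the
sign is $+$ because $R(x)<\tau$ for $0<x<\rho$. So
$R=\eta^{-1}(X)=\tau-\gamma X+\cdots$.
\end{proof}

\begin{thm}[connected graphs]\label{thm:c}
We have $c_n=(c+O(1/n))\,n^{-5/2}\rho^{-n}$, where
\[
c=\sqrt{\frac{\mu^3}{\pi\bigl(2\tau^{-2}+P''(\tau)\bigr)}},\qquad
\mu=1+\rho A'(\rho)+\rho F_{xy}(\rho,\tau)\ge1 .
\]
\end{thm}

\begin{proof}
Since $F_y(x,R)=B$, differentiating \eqref{eq:C} gives $C'=F_x(x,R)+R'-RB'$. The
logarithmic derivative of \eqref{eq:R} gives $R'-RB'=R\,(1/x+A')$. Hence
\begin{equation}\label{eq:key}
xC'(x)=\bigl(1+xA'(x)\bigr)R(x)+xF_x(x,R(x)).
\end{equation}
The integral in \eqref{eq:F} does not depend on $x$. So the right-hand side of
\eqref{eq:key} is a quadratic polynomial in $R$ whose coefficients converge for
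$|x|<\sqrt\rho$. Its derivative with respect to $R$ at $(\rho,\tau)$ is $\mu$. By
Lemma~\ref{lem:R}, the series $xC'(x)=\sum_n nc_nx^n$ is of square-root type with
linear coefficient $-\mu\gamma$, and \eqref{eq:transfer} gives the estimate with
$c=\mu\gamma/(2\sqrt\pi)$. At $(\rho,\tau)$ we have $\Phi=\tau$ and $\Phi_y=1$,
whence $\rho\Phi_x=\tau\mu$ and $\Phi_{yy}=1/\tau+\tau P''(\tau)/2$. This gives the
stated formula for $c$.
\end{proof}

\begin{thm}[all outerplanar graphs]\label{thm:g}
We have $g_n=(g+O(1/n))\,n^{-5/2}\rho^{-n}$, where $g=G(\rho)\,c$.
\end{thm}

\begin{proof}
The series $C'$ is of square-root type, and $dC/dX=-2\rho X\,C'(x)$. So $C$ is of
square-root type with linear coefficient $0$, and the same holds for
$G=\exp(C+E)$. Therefore $xG'=G\cdot(xC'+xE')$ is of square-root type with linear
coefficient $-G(\rho)\mu\gamma$. Apply \eqref{eq:transfer} once more.
\end{proof}

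\subsection{Numerical values of the constants}\label{sec:num}
The equations $\Phi=\tau$ and $\Phi_y=1$ at $(\rho,\tau)$ read
\begin{equation}\label{eq:system}
\log\frac\tau\rho=\frac12P(\tau)+q(\rho)\bigl(\tau+u(\rho)\bigr)+A(\rho),\qquad
\frac1\tau=\frac12P'(\tau)+q(\rho).
\end{equation}
They determine $\rho$ and $\tau$ stably. Indeed, $\log(\Phi(x,y)/y)$ is strictly
convex in $y\in(0,\delta)$, and \eqref{eq:system} says that its minimum $M(x)$
vanishes at $x=\rho$ and is attained there at $y=\tau$. Since $M(x)-\log x$ is
increasing, $\rho$ is the only zero of $M$, and an error $\varepsilon$ in $M$ moves
$\log\rho$ by at most $\varepsilon$. To evaluate $C(\rho)$ from \eqref{eq:C} we use
\[
\int_0^\tau P=\tau t-t-t^2-\log(1-t),\qquad t=P(\tau),
\]
which follows from $y=1+2P-1/(1-P)$.

Apart from elementary functions of $\rho$ and $\tau$, all constants involve only
the series $S\in\{R,B,C\}$ and their derivatives at the points $\rho^k$ with
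$k\ge2$. Dropping the terms of degree above $N$ changes $S(\rho^k)$ by at most
$\rho^{(k-1)(N+1)}S(\rho)$, and changes $\rho^kS'(\rho^k)$ by at most $N+1$ times
this bound. Here $\rho<\delta$ and $S(\rho)<1$; for $B$ the latter follows from
$B(\rho)\le\log(\tau/\rho)\le\log2$. So any precision can be reached.

We take $N=9$, with the coefficients in Table~\ref{tab:coef}. A first pass gives
$\rho<0.134$ and $S(\rho)<1/4$, so the two bounds are below $5\cdot10^{-10}$ and
$5\cdot10^{-9}$. We obtain
\[
\begin{array}{lll}
\rho\approx0.133269433, & \tau\approx0.1707560196, & P''(\tau)\approx6365.837,\\[2pt]
u(\rho)\approx0.0180941, & q(\rho)\approx0.5290866, & w(\rho)\approx0.0100674,\\[2pt]
A(\rho)\approx0.0100980, & B(\rho)\approx0.2377648, & \mu\approx1.053435,\\[2pt]
C(\rho)\approx0.1586167, & E(\rho)\approx0.0099232, & G(\rho)\approx1.1835754.
\end{array}
\]
Thus $\rho^{-1}\approx7.50360$, $c\approx0.00760470$ and $g\approx0.00900073$,
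which completes the proof of Theorem~\ref{thm:main}.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c||r|r|r|r|r|r|r|r|r|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline\hline
$r_n$ & 1 & 1 & 3 & 10 & 40 & 181 & 918 & 5039 & 29313\\
$[x^n]B$ & 1 & 2 & 7 & 27 & 127 & 651 & 3657 & 21563 & 132289\\
$c_n$ & 1 & 1 & 2 & 5 & 13 & 46 & 172 & 777 & 3783\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:coef}Coefficients computed from Theorem~\ref{thm:blocks}. The
last row agrees with~\cite[A111563]{OEIS}.}
\end{table}

The value of $g$ in~\cite{BFKV} can be ruled out without evaluating \eqref{eq:C} at
$\rho$. The constants printed there have ratio $g/c\approx1.19655$, and this ratio
must equal $G(\rho)$, as Theorem~4.4 of that paper also shows. But $c_n\le r_n$,
$c_3=r_3-1$ and $c_4=r_4-5$, so
\[
C(\rho)\le\tau-\rho^3-5\rho^4<0.1669 .
\]
With $E(\rho)<0.01$ this gives $G(\rho)<1.194$. The printed ratio does agree with
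$\exp\sum_{k\ge1}C(\rho^k)\approx1.19655$, which suggests that the factors $1/k$
were lost in the numerical evaluation.

\section{Conclusion}
The enumeration rests on the fixed-point counts of Lemma~\ref{lem:fix} and on the
identity~\eqref{eq:key}. Table~\ref{tab:summary} collects the resulting constants.
It includes the limit of the probability $c_n/g_n$ that a random unlabeled
outerplanar graph is connected, which is $1/G(\rho)$ by Theorem~\ref{thm:g}. We have
not revisited the other results of~\cite{BFKV} on random outerplanar graphs.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & exact expression & value & value in~\cite{BFKV}\\
\hline\hline
$\delta^{-1}$ & $3+2\sqrt2$ & 5.82843 & 5.82843\\
$\rho^{-1}$ & Equation~\eqref{eq:system} & 7.50360 & 7.50360\\
\hline
$d$ & Theorem~\ref{thm:d} & 0.00596026 & 0.00596026\\
$c$ & Theorem~\ref{thm:c} & 0.00760470 & 0.00760471\\
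$g$ & $G(\rho)\,c$ & 0.00900073 & 0.00909941\\
\hline
$\lim c_n/g_n$ & $1/G(\rho)$ & 0.844898 & 0.845721\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:summary}The constants for unlabeled outerplanar graphs.}
\end{table}

\end{document}
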